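\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Giry}{\mathcal{G}}
\newcommand{\Cl}{\mathrm{P}}
\newcommand{\FMeas}{\mathrm{FMeas}}
\newcommand{\pcoh}{\mathbf{PCoh}}
\newcommand{\ICones}{\mathbf{ICones}}
\newcommand{\Bool}{\mathbf{Bool}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\bang}[1]{{!#1}}
\newcommand{\tc}[1]{\widehat{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sperp}{{\perp\!\!\!\perp}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\Mn}{\mathcal{M}_n}
\newcommand{\eqn}{\mathrm{eq}_n}

\title{Characterising the Total Elements of $\bang X$\\ without De Finetti's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Crubill\'e proved that, for a countable set $X$, the total elements of the probabilistic coherence space $\bang X$ are the mixtures of promotions of probability distributions, and that they span an integrable cone isomorphic to the cone of finite measures on $\Giry X$. That proof transports a categorical De Finetti theorem from stochastic kernels to integrable cones. We give a short proof that uses no form of De Finetti's theorem and no categorical limit. By convex separation, every element of $\bang X$ lies below a mixture of promotions. For a total element, a single test turns this inequality into an equality. The monotone class theorem then gives the isomorphism.
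\end{abstract}

In probabilistic coherence spaces~\cite{girard,danos}, an element of $\bang\Bool$ describes a source of Booleans that can be queried any number of times. The basic examples are the \emph{promotions}, which answer each query by tossing the same biased coin. A source may also draw the bias at random before the first query; it is then a \emph{mixture} of promotions. Since $\bang\Bool$ is defined by a biorthogonal closure, it contains further elements, which are harder to describe.

Crubill\'e~\cite{crubille} showed that none of these further elements is \emph{total}: a source that never causes divergence is a mixture of promotions. The result was obtained by connecting the free exponential of Linear Logic with De Finetti's theorem, inside the category $\ICones$ of integrable cones~\cite{eg}. In the present paper we derive it directly from the definition of $\bang X$. The biorthogonal closure already supplies a candidate for the mixing measure, and totality is needed only to see that this candidate is exact.

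\section{Totality and Mixtures of Promotions}

\subsection{The characterisation and its original proof}

Let $X$ be a countable set, and $\Giry X$ the measurable space of probability distributions on $X$. A finite measure $\mu$ on $\Giry X$ determines the mixture
\[
  \iota(\mu)=\int_{\Giry X} r^!\,\mu(dr)
\]
of the promotions $r^!$. The final theorem of~\cite{crubille} states that $\iota$ is an isomorphism in $\ICones$ from the cone $\FMeas(\Giry X)$ of finite measures onto the cone $\tc{\bang X}$ spanned by the total elements of $\bang X$.

The proof in~\cite{crubille} starts from the categorical De Finetti theorems~\cite{jacobs,fritz}, which present $\Giry X$ as the limit of a \emph{draw-and-delete chain} of stochastic kernels. It moves this limit to $\ICones$ by showing that the embedding of kernels is strong monoidal and preserves connected limits. It also moves to $\ICones$ the limit that defines the free exponential~\cite{mtt,cept}. A combinatorial lemma then shows that total elements satisfy $u_m=\sum_x u_{m+[x]}$. They therefore form a cone over the draw-and-delete chain, whose mediating morphism is shown to invert $\iota$.

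We know of no other proof. The later work of Geoffroy, Tasson and Walch~\cite{gtw} addresses a neighbouring question, the freeness of the exponential of $\ICones$.

\subsection{Contributions}

\begin{enumerate}
\item For every probabilistic coherence space $A$, the elements of $\bang A$ are exactly the non-negative vectors lying below a mixture of promotions (Lemma~\ref{lem:dom}).
\item An element of $\bang X$ is total if and only if it satisfies one linear equation, and this equation forces it to be a mixture (Theorem~\ref{th:total}).
\item The map $\iota$ is an isomorphism $\FMeas(\Giry X)\cong\tc{\bang X}$ in $\ICones$, for every countable $X$, finite or infinite (Theorem~\ref{th:iso}). This is the theorem of~\cite{crubille}.
\end{enumerate}
The proof ends with Section~\ref{sec:total}. Beyond basic integration theory it uses three textbook facts, each stated where it is needed: weak compactness of probability measures, Hahn--Banach separation, and the monotone class theorem. Section~\ref{sec:df} is a complement, on which nothing before it depends. It recovers the De Finetti theorems in $\ICones$ of~\cite{crubille}, and checks that $\iota$ is the canonical morphism obtained there from the two chains.

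The separation argument of Lemma~\ref{lem:dom} is the one behind Girard's description of probabilistic coherence spaces as convex, down-closed, $\omega$-complete sets~\cite{girard}, proved in detail by Ehrhard~\cite[Section~3.1]{ehrhard}. Representing a closed convex hull by barycentres is standard~\cite{phelps}, and convexity methods for exchangeability go back to Hewitt and Savage~\cite{hewitt}. What we add is the combination of this domination with one strictly positive test.

\section{Probabilistic Coherence Spaces}\label{sec:pcs}

\subsection{The exponential and its total elements}

For a countable set $W$ and $u,t\in\Rp^W$, put $\scal ut=\sum_a u_at_a$. For $U\subseteq\Rp^W$, put $U^\perp=\{t\in\Rp^W\mid \forall u\in U,\ \scal ut\leq1\}$. Recall that $U^{\perp\perp\perp}=U^\perp$.

\begin{definition}[\cite{danos}]
A \emph{probabilistic coherence space} (PCS) $A$ is a countable set $|A|$, its \emph{web}, with a set $\Cl A\subseteq\Rp^{|A|}$ of \emph{elements} such that $(\Cl A)^{\perp\perp}=\Cl A$ and $0<\sup_{x\in\Cl A}x_a<\infty$ for all $a\in|A|$.

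The web of the PCS $\bang A$ is the set of finite multisets over $|A|$. The \emph{promotion} $x^!$ of $x\in\Cl A$ has as coordinates the monomials $x^!_m=x^m=\prod_a x_a^{m(a)}$, and $\Cl(\bang A)=\{x^!\mid x\in\Cl A\}^{\perp\perp}$.
\end{definition}

With the product topology, $\Cl A$ is compact and metrisable. Indeed, it is cut out of a countable product of compact intervals by the closed conditions $\sum_{a\in F}x_ay_a\leq 1$, for $F$ finite and $y\in(\Cl A)^\perp$.

A countable set $X$ is viewed as the PCS whose elements are the $r\in\Rp^X$ with $\norm r:=\sum_x r_x\leq1$. The space $\Giry X$ is the Borel subset $\{r\mid\norm r=1\}$ of $\Cl X$, and its $\sigma$-algebra is generated by the coordinates $r\mapsto r_x$.

Totality is defined by a second orthogonality, $\scal ut=1$, between the elements of a PCS and those of its dual~\cite{efp}. The total elements of $\bang X$ form the biorthogonal, in this sense, of $\{r^!\mid r\in\Giry X\}$. Unfolded, this reads as follows.

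\begin{definition}\label{def:total}
A \emph{total test} is a $t\in\Rp^{|\bang X|}$ such that $\scal{r^!}t\leq1$ for all $r\in\Cl X$, and $\scal{r^!}t=1$ for all $r\in\Giry X$. An element $u\in\Cl(\bang X)$ is \emph{total} if $\scal ut=1$ for every total test $t$.
\end{definition}

\subsection{Every element lies below a mixture}

For a finite Borel measure $\mu$ on $\Cl A$, let $\int x^!\,d\mu$ be the vector with coordinates $\int x^m\,\mu(dx)$. By Tonelli's theorem, for every $t\in\Rp^{|\bang A|}$,
\begin{equation}\label{eq:tonelli}
  \Big\langle\int x^!\,d\mu,\ t\Big\rangle=\int\scal{x^!}t\,\mu(dx).
\end{equation}
We use two standard facts. The probability measures on a compact metrisable space form a weakly compact metrisable space~\cite[17.22]{kechris}. In a locally convex space, a closed convex set and a point outside it are strictly separated by a continuous linear form~\cite[3.4]{rudin}.

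\begin{lemma}\label{lem:dom}
Let $A$ be a PCS and $u\in\Rp^{|\bang A|}$. Then $u\in\Cl(\bang A)$ if and only if $u\leq\int x^!\,d\mu$, coordinatewise, for some probability measure $\mu$ on $\Cl A$.
\end{lemma}

\begin{proof}
The condition is sufficient by~\eqref{eq:tonelli}. For the converse, work in $\RR^{|\bang A|}$ with the product topology. Monomials are continuous on $\Cl A$, so the affine map $\mu\mapsto\int x^!\,d\mu$ is weakly continuous. The image $C$ of the set of probability measures is therefore compact and convex. The set $D=C-\Rp^{|\bang A|}$ is convex, and it is closed, being the sum of a compact set and a closed set. It contains $0$ and all promotions.

Suppose $u\notin D$. Continuous linear forms on $\RR^{|\bang A|}$ are given by finitely supported real vectors, so there are such a vector $t$ and a real $c$ with
\[
  \scal vt<c<\scal ut\qquad\text{for all }v\in D.
\]
As $0\in D$, we have $c>0$. As the coordinates of $v\in D$ can be decreased at will, we have $t\geq0$. So $t/c\in\{x^!\mid x\in\Cl A\}^\perp$, while $\scal u{t/c}>1$. Hence $u\notin\Cl(\bang A)$.\qed
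\end{proof}

\section{Integrable Cones}\label{sec:cones}

\subsection{The cones that we compare}

We recall from~\cite{eg} what is needed to read the theorem. A \emph{cone} is a cancellative $\Rp$-semimodule, ordered by $x\leq x+y$, with a monotone norm, in which every increasing sequence of the unit ball has a least upper bound (lub) in that ball. A measurable cone also carries \emph{measurability tests}. In all the concrete cones below, these form a set of linear $\omega$-continuous forms $\ell$ of norm at most $1$, with no dependence on a parameter. The axioms then ask that tests separate points and that $\norm x=\sup_{\ell\neq0}\ell(x)/\norm\ell$.

A \emph{path} is a bounded map $\gamma$ from a standard Borel space $R$ to the cone, such that every $\ell\circ\gamma$ is measurable. Its \emph{integral} against a finite measure $\nu$ on $R$ is the element $x$ with $\ell(x)=\int\ell\circ\gamma\,d\nu$ for all tests $\ell$. The objects of $\ICones$ are the measurable cones in which all these integrals exist. Its morphisms are the linear $\omega$-continuous maps of norm at most $1$ that preserve paths and integrals.

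\paragraph{Cones of measures.}
For a measurable space $L$, the finite measures on $L$ form an integrable cone $\FMeas(L)$, with norm $\mu(L)$ and tests $\mu\mapsto\mu(U)$. Its paths are the bounded kernels $s\mapsto\kappa_s$, and $\int\kappa\,d\nu$ is the measure $U\mapsto\int\kappa_s(U)\,\nu(ds)$.

\paragraph{Cones of a PCS.}
A PCS $A$ gives an integrable cone, still written $A$, on the set $\Rp\cdot\Cl A$. Its norm is $\inf\{\lambda>0\mid x\in\lambda\Cl A\}$, and its tests are the $\scal{\cdot}t$ with $t\in(\Cl A)^\perp$. Since $\Cl A$ is closed and down-closed, order and lubs are coordinatewise. Every coordinate is a multiple of a test, and every test is a countable non-negative combination of coordinates. Hence \emph{the paths are the bounded maps with measurable coordinates, and integrals are computed coordinatewise}.

\begin{definition}[\cite{crubille}]
The \emph{totality cone} $\tc{\bang X}$ consists of $0$ and the positive multiples of the total elements of $\bang X$. Its operations, norm and tests are inherited from the cone $\bang X$.
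\end{definition}

We do not assume that $\tc{\bang X}$ is an integrable cone; this will come out of the proof.

\subsection{Measures and kernels from their moments}

A \emph{multiplicative family} on a measurable space $L$ is a set $\mathcal F$ of bounded real functions that contains $1$, is closed under products, and generates the $\sigma$-algebra of $L$. By the functional monotone class theorem~\cite[I.21]{dm}, a vector space of bounded functions that contains $\mathcal F$ and is closed under pointwise limits of uniformly bounded sequences contains every bounded measurable function.

\begin{lemma}\label{lem:moments}
Let $\mathcal F$ be a multiplicative family on $L$.
\begin{enumerate}
\item A finite measure $\mu$ on $L$ is determined by the numbers $\int f\,d\mu$, for $f\in\mathcal F$.
\item A bounded map $\kappa:R\to\FMeas(L)$ is a path if and only if $s\mapsto\int f\,d\kappa_s$ is measurable for every $f\in\mathcal F$.
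\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the bounded measurable $f$ on which two given measures agree. For (2), consider those for which $s\mapsto\int f\,d\kappa_s$ is measurable. By dominated convergence, the monotone class theorem applies to both spaces, so they contain all measurable indicator functions. The other implication in (2) holds for every kernel.\qed
\end{proof}

\section{Characterising the Total Elements in $\bang X$}\label{sec:total}

In this section $X$ is any countable set.

\subsection{Total elements are mixtures of promotions}

For a multiset $m$, put $m!=\prod_x m(x)!$, and define $\tau\in\Rp^{|\bang X|}$ by $\tau_m=e^{-1}/m!$. As a program, $\tau$ draws an integer from the Poisson law of mean $1$, queries its argument that many times, and halts. By the multinomial formula,
\begin{equation}\label{eq:poisson}
  \scal{r^!}\tau=e^{-1}\sum_{n\geq0}\frac{\norm r^n}{n!}=e^{\norm r-1}\qquad(r\in\Cl X).
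\end{equation}
So $\tau$ is a total test, and all its coordinates are strictly positive.

\begin{theorem}\label{th:total}
For $u\in\Rp^{|\bang X|}$, the following are equivalent:
\begin{enumerate}
\item $u$ is a total element of $\bang X$;
\item $u\in\Cl(\bang X)$ and $\scal u\tau=1$;
\item $u=\int r^!\,d\mu$ for a probability measure $\mu$ on $\Giry X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(3) implies (1) by~\eqref{eq:tonelli}, and (1) implies (2) because $\tau$ is a total test. Assume (2). Lemma~\ref{lem:dom} gives a probability measure $\mu$ on $\Cl X$ with $u\leq v:=\int r^!\,d\mu$. By~\eqref{eq:tonelli} and~\eqref{eq:poisson},
\[
  1=\scal u\tau\ \leq\ \scal v\tau=\int e^{\norm r-1}\,\mu(dr)\ \leq\ 1 .
\]
Both inequalities are thus equalities. The first gives $u=v$, since every $\tau_m$ is positive. The second gives $\norm r=1$ for $\mu$-almost every $r$, that is, $\mu(\Giry X)=1$.\qed
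\end{proof}

\begin{example}
Index the web of $\bang\Bool$ by the numbers $i$ and $j$ of occurrences of true and false. An element $u$ of $\bang\Bool$ is total if and only if $\sum_{i,j}u_{i,j}/(i!\,j!)=e$. In that case $u_{i,j}=\int p^i(1-p)^j\,\mu(dp)$ for a probability measure $\mu$ on $[0,1]$.
\end{example}

\subsection{The isomorphism of integrable cones}

\begin{theorem}\label{th:iso}
The totality cone $\tc{\bang X}$ is an integrable cone, and $\iota(\mu)=\int r^!\,d\mu$ defines an isomorphism $\FMeas(\Giry X)\cong\tc{\bang X}$ in $\ICones$. It sends the probability measures onto the total elements. Followed by the inclusion, it is a monomorphism $\FMeas(\Giry X)\to\bang X$ in $\ICones$.
\end{theorem}

\begin{proof}
The monomials $r\mapsto r^m$ form a multiplicative family on $\Giry X$, and $\iota(\mu)_m=\int r^m\,d\mu$.

\smallskip\noindent\emph{Bijection.}
The map $\iota$ is linear, and it is injective by Lemma~\ref{lem:moments}(1). By Theorem~\ref{th:total}, it sends the probability measures onto the total elements, so its image is $\tc{\bang X}$. It preserves the norm. Indeed, $\iota(\mu)\in\norm\mu\,\Cl(\bang X)$, and its coordinate at the empty multiset $[\,]$ is $\norm\mu$, whereas this coordinate is at most $1$ on $\Cl(\bang X)$.

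\smallskip\noindent\emph{Order and tests.}
A norm-preserving linear bijection transports the cone axioms and is an order isomorphism. So $\tc{\bang X}$ is a cone, and $\iota$ and $\iota^{-1}$ are $\omega$-continuous. If $\mu_k$ increases to $\mu$, then $0\leq\iota(\mu)_m-\iota(\mu_k)_m\leq\norm{\mu-\mu_k}\to0$. Thus lubs in $\tc{\bang X}$ are coordinatewise, and the inclusion in $\bang X$ and the inherited tests are $\omega$-continuous. These tests separate points, and the test $u\mapsto u_{[\,]}$ is the norm itself. So $\tc{\bang X}$ is a measurable cone.

\smallskip\noindent\emph{Paths.}
By Lemma~\ref{lem:moments}(2), a map $\kappa:R\to\FMeas(\Giry X)$ is a path if and only if it is bounded and every $s\mapsto\iota(\kappa_s)_m$ is measurable. This says exactly that $\iota\circ\kappa$ is a path.

\smallskip\noindent\emph{Integrals.}
For such a path and a finite measure $\nu$ on $R$,
\[
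  \iota\Big(\int\kappa\,d\nu\Big)_m=\iint r^m\,\kappa_s(dr)\,\nu(ds)=\int\iota(\kappa_s)_m\,\nu(ds).
\]
So $\iota(\int\kappa\,d\nu)$ is the integral of $\iota\circ\kappa$. Every path of $\tc{\bang X}$ has the form $\iota\circ\kappa$, so $\tc{\bang X}$ is integrable, and both $\iota$ and $\iota^{-1}$ preserve integrals.

Finally, the inclusion in $\bang X$ is injective, and it preserves paths and integrals because the norm and the tests are inherited.\qed
\end{proof}

\section{Recovering the De Finetti Theorems in Integrable Cones}\label{sec:df}

The proof of the characterisation is now complete. Since~\cite{crubille} also establishes the limit descriptions that we bypassed, we show that they too have short direct proofs.

\subsection{The draw-and-delete chain}

Let $X$ now be any standard Borel space. Ehrhard and Geoffroy~\cite[Theorem~7.9]{eg} give an isomorphism $\FMeas(X\times Y)\cong\FMeas(X)\otimes\FMeas(Y)$, natural for measurable maps between standard Borel spaces. By naturality at points it sends $\delta_{(x,y)}$ to $\delta_x\otimes\delta_y$, and by integration it sends $\mu\times\nu$ to $\mu\otimes\nu$. A morphism out of $\FMeas(X^n)$ is determined by its values on Dirac measures, since $\mu=\int\delta_a\,\mu(da)$. We may therefore identify $\FMeas(X)^{\otimes n}$ with $\FMeas(X^n)$, the symmetries and the deletion of the last factor being the push-forwards along permutations and along the projection $d_n:X^{n+1}\to X^n$.

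Let $q_n:X^n\to\Mn X$ be the quotient by permutations, with the quotient $\sigma$-algebra. Let $\eqn$ be the kernel that lists a multiset in a uniformly random order. The \emph{delete chain} is formed by the $d_n$, and the \emph{draw-and-delete chain} by the kernels $q_n\circ d_n\circ\mathrm{eq}_{n+1}$. A stochastic kernel acts on finite measures as a morphism of $\ICones$, which we denote by the same letter.

\begin{lemma}\label{lem:limit}
Let $(g_i:L\to Z_i)$ be a cone over a non-empty connected diagram of stochastic kernels. Suppose that:
\begin{itemize}
\item[(a)] every compatible family of probability measures on the $Z_i$ has the form $(g_i\mu)$, for a probability measure $\mu$ on $L$;
\item[(b)] some multiplicative family on $L$ consists of functions $l\mapsto\int\varphi\,dg_i(l)$, with $\varphi$ bounded and measurable on one of the $Z_i$.
\end{itemize}
Then $(g_i:\FMeas(L)\to\FMeas(Z_i))$ is a limit cone in $\ICones$.
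\end{lemma}

\begin{proof}
Let $(f_i:C\to\FMeas(Z_i))$ be a cone in $\ICones$. For $c\in C$, the measures $f_i(c)$ are compatible, and they have the same mass by connectedness. By (a), (b) and Lemma~\ref{lem:moments}(1), there is a unique finite measure $h(c)$ with $g_ih(c)=f_i(c)$ for all $i$. Uniqueness makes $h$ linear, and $\norm{h(c)}=\norm{f_i(c)}\leq\norm c$. If $c_k$ increases to $c$, then $h(c_k)$ increases, stays below $h(c)$, and has mass tending to that of $h(c)$; so its lub is $h(c)$. For a path $\gamma$, the maps $s\mapsto\int\varphi\,df_i(\gamma(s))$ are measurable, so $h\circ\gamma$ is a path by (b) and Lemma~\ref{lem:moments}(2). Finally, $h(\int\gamma\,d\nu)$ and $\int h\circ\gamma\,d\nu$ have the same image under each $g_i$, so they are equal.\qed
\end{proof}

\begin{theorem}\label{th:df}
For every standard Borel space $X$, in $\ICones$:
\begin{enumerate}
\item $\FMeas(X^\omega)$ is the limit of the delete chain;
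\item $\FMeas(\Mn X)$ is the equaliser of the symmetries of $\FMeas(X)^{\otimes n}$;
\item $\FMeas(\Giry X)$ is the equaliser of the finitely supported symmetries of $\FMeas(X^\omega)$, via $r\mapsto r^{\otimes\omega}$;
\item $\FMeas(\Giry X)$ is the limit of the draw-and-delete chain, via $g_n:r\mapsto q_n(r^{\otimes n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:limit}. For (1), (a) is Kolmogorov's extension theorem, and (b) holds with the indicators of cylinders. For (2), a symmetric measure $p$ equals $\eqn(q_np)$, and the indicator of a measurable $V\subseteq\Mn X$ is $l\mapsto\eqn(l)(q_n^{-1}V)$.

For (3) and (4), (b) holds with the functions $r\mapsto r(U_1)\cdots r(U_n)$. In both cases, a compatible family amounts to symmetric probability measures $p_n$ on $X^n$ with $d_np_{n+1}=p_n$, and (a) asks for a $\mu$ such that $p_n=\int r^{\otimes n}\,d\mu$ for all $n$. We recall the classical argument by empirical measures (see~\cite{diaconis} and~\cite[Section~13.4]{klenke}).

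Give $X$ a compact metrisable topology that induces its $\sigma$-algebra. This is possible by~\cite[15.6]{kechris} if $X$ is uncountable, and is clear otherwise. Then $\Giry X$ is compact metrisable, and its $\sigma$-algebra is the Borel one~\cite[17.22, 17.24]{kechris}. Let $\mu_N$ be the image of $p_N$ under $a\mapsto\frac1N\sum_i\delta_{a_i}$, and let $\mu$ be the weak limit of a subsequence. For continuous $\varphi_1,\dots,\varphi_n:X\to[0,1]$,
\[
  \int\prod_{j}\Big(\int\varphi_j\,dr\Big)\,\mu_N(dr)
  =\frac1{N^n}\sum_{1\leq i_1,\dots,i_n\leq N}\int\prod_j\varphi_j(a_{i_j})\,p_N(da).
\]
The terms with distinct indices all equal $\int\prod_j\varphi_j(a_j)\,p_n(da)$. The others lie in $[0,1]$ and form a proportion at most $n^2/N$ of the terms. In the limit, $\int r^{\otimes n}\,d\mu$ and $p_n$ agree on the multiplicative family of the $\prod_j\varphi_j(a_j)$, so they are equal.\qed
\end{proof}

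\subsection{The morphism $\iota$ is the canonical one}

We use the following results of~\cite{cept}. For a PCS $A$, the equaliser $A^{\leq n}$ in $\pcoh$ of the symmetries of $(A\with\unit)^{\otimes n}$ has as web the multisets of size at most $n$. It embeds in the tensor power by giving a tuple the coordinate of the multiset of its entries in $|A|$. The $A^{\leq n}$ form a chain under restriction of coordinates, and the restrictions $\rho_n:\bang A\to A^{\leq n}$ are a limit cone in $\pcoh$.

The embedding of $\pcoh$ in $\ICones$ is strong monoidal~\cite{eg}. It also preserves the product $A\with\unit$, these equalisers and this limit. Indeed, given a cone with vertex $C$ in $\ICones$ over one of these diagrams, each $c$ in the unit ball of $C$ gives a cone with vertex $\unit$ in $\pcoh$, hence a unique element $h(c)$ of the limit. Each coordinate of $h$ is a coordinate of a leg of the given cone. As sums, lubs, measurability and integrals are coordinatewise, $h$ extends by homogeneity to a morphism.

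Let $X$ be countable again, so that the cone of the PCS $X$ is $\FMeas(X)$. Let $\alpha:X\to X\with\unit$ be $r\mapsto(r,\norm r)$. The restrictions $\alpha_n:\FMeas(\Mn X)\to X^{\leq n}$ of the $\alpha^{\otimes n}$ to the equalisers form the chain morphism of~\cite{crubille}.

\begin{proposition}
The map $\iota$ is the unique morphism $\FMeas(\Giry X)\to\bang X$ such that $\rho_n\circ\iota=\alpha_n\circ g_n$ for all $n$.
\end{proposition}

\begin{proof}
Uniqueness holds because the $\rho_n$ are jointly injective. It suffices to check the equation on $\delta_r$, for $r\in\Giry X$. Viewed in $(X\with\unit)^{\otimes n}$, the right side is $\alpha(r)^{\otimes n}=(r,1)^{\otimes n}$. Its coordinate at a tuple is $r^m$, where $m$ is the multiset of the entries that lie in $X$. This is also the coordinate of $\rho_n(r^!)=\rho_n\iota(\delta_r)$.\qed
\end{proof}

\section{Future Work}

Lemma~\ref{lem:dom} holds at every type. Theorem~\ref{th:total} uses in addition that totality in $X$ is decided by the single linear form $r\mapsto\norm r$, whose coefficients are all positive. At higher types, totality is in general defined by uncountably many tests, and it would be interesting to know which mixtures of promotions are then total. One may also ask whether a domination lemma holds for the exponential of $\ICones$, now known to be the free one~\cite{gtw}; the compactness used here has no evident counterpart in that setting.

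\begin{thebibliography}{99}

\bibitem{crubille}
R.~Crubill\'e. Interpreting De Finetti's theorem in the category of integrable cones (long version). arXiv:2605.15402, 2026.

\bibitem{cept}
R.~Crubill\'e, T.~Ehrhard, M.~Pagani, and C.~Tasson. The free exponential modality of probabilistic coherence spaces. In \emph{FoSSaCS 2017}, LNCS 10203, pages 20--35, 2017.

\bibitem{danos}
V.~Danos and T.~Ehrhard. Probabilistic coherence spaces as a model of higher-order probabilistic computation. \emph{Information and Computation}, 209(6):966--991, 2011.

\bibitem{dm}
C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential}. North-Holland, 1978.

\bibitem{diaconis}
P.~Diaconis and D.~Freedman. Finite exchangeable sequences. \emph{Annals of Probability}, 8(4):745--764, 1980.

\bibitem{ehrhard}
T.~Ehrhard. Differentials and distances in probabilistic coherence spaces. In \emph{FSCD 2019}. arXiv:1902.04836.

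\bibitem{efp}
T.~Ehrhard, C.~Faggian, and M.~Pagani. Variable elimination as rewriting in a linear lambda calculus. arXiv:2501.15439, 2025.

\bibitem{eg}
T.~Ehrhard and G.~Geoffroy. Integration in cones. \emph{Logical Methods in Computer Science}, 21(1), 2025.

\bibitem{fritz}
T.~Fritz, T.~Gonda, and P.~Perrone. De Finetti's theorem in categorical probability. arXiv:2105.02639, 2021.

\bibitem{gtw}
G.~Geoffroy, C.~Tasson, and A.~Walch. Characterization of free exponential by finitary approximants. arXiv:2612.05559, 2026.

\bibitem{girard}
J.-Y. Girard. Between logic and quantic: a tract. In \emph{Linear Logic in Computer Science}, LMS Lecture Note Series 316, pages 346--381, 2004.

\bibitem{hewitt}
E.~Hewitt and L.~J. Savage. Symmetric measures on Cartesian products. \emph{Transactions of the AMS}, 80:470--501, 1955.

\bibitem{jacobs}
B.~Jacobs and S.~Staton. De Finetti's construction as a categorical limit. In \emph{CMCS 2020}, LNCS 12094, 2020.

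\bibitem{kechris}
A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{klenke}
A.~Klenke. \emph{Probability Theory: A Comprehensive Course}. Springer, second edition, 2014.

\bibitem{mtt}
P.-A. Melli\`es, N.~Tabareau, and C.~Tasson. An explicit formula for the free exponential modality of linear logic. In \emph{ICALP 2009}, LNCS 5556, 2009.

\bibitem{phelps}
R.~R. Phelps. \emph{Lectures on Choquet's Theorem}. Springer, second edition, 2001.

\bibitem{rudin}
W.~Rudin. \emph{Functional Analysis}. McGraw-Hill, second edition, 1991.

\end{thebibliography}

\end{document}
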